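# A short proof of the minimax rates for distribution regression on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Yang determined, up to logarithmic factors, the minimax rate for estimating a conditional distribution carried by an unknown manifold that moves with the covariate. We give a short, self-contained proof that treats their three regimes together. The upper bound rests on piecewise polynomials and two leave-one-out arguments. It needs no empirical process theory, wavelets, sample splitting or tangent space estimation. It also drops one hypothesis, and removes all logarithms except at one critical loss index.

## 1. The theorem

### Setting

We use the models of Tang and Yang [TY], writing $(d,D,m,p)$ for their $(d_Y,D_Y,d_X,D_X)$ and $(\alpha,a,\beta,b)$ for their $(\alpha_Y,\alpha_X,\beta_Y,\beta_X)$.

Let $H^\sigma_L$ be the Hölder ball of radius $L$. Derivatives of order less than $\sigma$ are bounded, and the highest ones are Hölder with exponent in $(0,1]$. For $\sigma=0$ only boundedness is required.

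For a function $F(y,x)$ there are two classes.

- $\bar H^{\sigma,\sigma'}_L$ requires $F(\cdot,x)\in H^\sigma_L$ and $F(y,\cdot)\in H_L^{\sigma'}$.
- $H^{\sigma,\sigma'}_L$ controls every $\partial_y^k\partial_x^lF$ with $\theta=1-|k|/\sigma-|l|/\sigma'>0$. This derivative is bounded, is $\sigma\theta$-Hölder in $y$ if $\sigma\theta\le1$, and is $\sigma'\theta$-Hölder in $x$ if $\sigma'\theta\le1$. These norms sum to at most $L$.

Membership is componentwise for vector-valued maps, and by extension for maps defined on subsets.

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)\in\mathbb R^p\times\mathbb R^D$. Let $\mu_x$ be the law of $Y$ given $X=x$. The support $\mathcal X$ of $X$ lies in $B(0,L)$, and for $\varepsilon\le1$ its $\varepsilon$-packings have at most $L\varepsilon^{-m}$ points. Here $m\le p$ is a nonnegative integer.

**Regime 3: moving manifold** (Regime 3b in [TY]). Assume $1\le d<D$,
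$$\beta\ge\max(2,\alpha+1,b),\qquad b\ge a+a/\alpha,\qquad \alpha\ge a>0,$$
and the following.

- **(M1)** $\mu_x$ has density $u(\cdot,x)$ with respect to volume on a closed $d$-dimensional submanifold $M_x$ of reach greater than $\tau$, and $u\in H_L^{\alpha,a}$.
- **(M2)** Let $x_0\in\mathcal X$, $y_0\in M_{x_0}$ and $T=T_{y_0}M_{x_0}$. There is a neighbourhood $O$ of $y_0$ such that, for all $x\in\mathcal X\cap B(x_0,\tau)$, the map $y\mapsto\mathrm{pr}_T(y-y_0)$ is a diffeomorphism from $O\cap M_x$ onto $B_T(0,\tau_1)$. Its inverse $\Phi(\cdot,x)$ satisfies $\Phi\in H_L^{\beta,b}$.
- **(M3)** For a given positive function $g$ and all $r\le1$, $x\in\mathcal X$ and $y\in M_x$, we have $\mathbb P(|X-x|<r)\ge g(r)r^m/L$ and $\mu_x(B(y,r))\ge g(r)r^d/L$.

**Regime 2: fixed manifold.** The same conditions hold, except that $M_x$ and $\Phi\in H^\beta_L$ do not depend on $x$, and $u\in\bar H_L^{\alpha,a}$. The only constraint on the positive exponents is $\beta\ge\max(2,\alpha+1)$.

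**Regime 1: Euclidean response.** Here $d=D$, and $\mu_x$ has a Lebesgue density $u(\cdot,x)$ supported in $B(0,L)$, with $u\in\bar H_L^{\alpha,a}$.

In every regime $\mu_x$ is carried by $[-L,L]^D$. In Regimes 1 and 2 we put $b=\infty$, and read $m/b$ and every $b$-th power as $0$.

Write $\mu f=\int f\,d\mu$ and $d_\gamma(\mu,\nu)=\sup_{f\in H_1^\gamma}|\mu f-\nu f|$. The minimax risk is
$$\mathcal R_n=\inf_{\hat\mu}\sup_\mu\ \mathbb E\,d_\gamma(\hat\mu_{X_0},\mu_{X_0}),$$
where $(X_0,Y_0)$ is one more independent copy of $(X,Y)$. Put
$$h_*=n^{-1/(2\alpha+d+m\alpha/a)},\qquad q=\frac d\beta+\frac mb,\qquad \gamma_*=\frac{da}{2a+m},$$
$$r_n=n^{-a/(2a+m)}+h_*^{\alpha+\gamma}+n^{-\gamma/q}.$$
The last term is omitted in Regime 1.

**Theorem.** *Let $\gamma>0$, or $\gamma\ge0$ in Regime 1. In each regime:*

**(a)** *For all $n\ge2$, even without (M3),*
$$\mathcal R_n\lesssim r_n+\mathbf 1_{\{\gamma=\gamma_*\}}\,n^{-a/(2a+m)}\log n .$$

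**(b)** *Fix any $\tau,\tau_1$ and any $g$ bounded on $(0,1]$. If $L$ and $n$ are large enough, then $\mathcal R_n\gtrsim r_n$.*

Throughout, constants depend only on $\gamma$ and the parameters of the model. The conventions in (b) are needed because the manifold classes are empty when $g$ is unbounded on $(0,1]$, or when $\tau_1$ is large compared with $L$.

### Previous work and what is new

The rate $r_n$ is due to [TY, Theorems 1, 2 and 4]. Their main result, Theorem 4, gives (b) in Regime 3 together with
$$\mathcal R_n\lesssim(\log n)^3n^{-\frac a{2a+m}}+(\log n)\Big(\frac n{\log n}\Big)^{-\frac{\alpha+\gamma}{2\alpha+d+m\alpha/a}}+(\log n)\,n^{-\gamma/q}.$$
I know of no other proof of it. The problem without covariates is treated in [Di, TY23, St]. Euclidean responses with $a\le1$ are treated, in related models, in [LNB, PMK].

The theorem above implies Theorems 2 and 4 of [TY]. For $\gamma\ne\gamma_*$ it gives the exact order of the risk in all three regimes. It also implies their Theorem 1, except that at $\gamma=\gamma_*$ the printed factor $\sqrt{\log n}$ must be read as $\log n$. The latter is what their proof gives, and Section 7 shows that the correction is necessary. We do not treat their separate result on Hausdorff estimation of the supports.

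The main obstacle in [TY] is that the manifold moves through the support of each wavelet. The wavelet coefficients of $\mu_x$ are therefore not uniformly smooth in $x$. They overcome this with a nonlinear approximation class, entropy bounds and learned charts.

We keep their split of the test function into a coarse and a fine part, and their use of perturbed spheres for the lower bound. Three observations replace the rest.

1. **Cylinders.** If the manifold is a graph, test it against polynomials on cylinders over cubes in the base. Vertical motion of the graph crosses no cylinder wall, and a polynomial of a polynomial is a polynomial. Linear regression therefore estimates these moments at every scale.
2. **Counting.** Among any $N+1$ points, one can be predicted from the others with coefficients of size at most $1$, for all functions in a given $N$-dimensional space. This estimates the graph under an arbitrary design.
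3. **Medians.** On each small patch, the manifold is a graph over most members of a fixed finite list of projections. A median over the list replaces the estimation of charts.

Besides calculus and the two-point testing bound, the proof of the theorem uses one outside result, **Federer's criterion** [Fe, Theorem 4.18]: a closed submanifold $M$ has reach at least $\tau$ if and only if
$$\operatorname{dist}(y-y',T_{y'}M)\le\frac{|y-y'|^2}{2\tau}\qquad\text{for all }y,y'\in M.\tag{1}$$

We record some arithmetic. In Regimes 2 and 3 we have $q\le(d+m\alpha/a)/(\alpha+1)$, so
$$n^{-1/q}\le h_*^{\alpha+1}.\tag{2}$$
In Regime 3,
$$b\wedge1\ge\max(a/\alpha,\ b/\beta),\qquad b(1-1/\beta)\ge a.\tag{3}$$
To a response scale $h\in[h_*,1]$ we attach the covariate scale $\varepsilon(h)=(nh^d)^{-1/(2a+m)}$. It satisfies
$$\varepsilon(h)^a\le\varepsilon(h_*)^a=h_*^\alpha,\qquad h^\gamma\varepsilon(h)^a=n^{-a/(2a+m)}h^{\gamma-\gamma_*}.\tag{4}$$

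## 2. Two leave-one-out lemmas

These two lemmas contain all the probability used in the upper bound.

The first concerns the Vovk–Azoury–Warmuth predictor; its analysis follows [FW, MVZ]. Let $V$ be a linear space of Borel functions whose restriction to $\mathcal X$ has dimension at most $N$. Given $x$, let $H=(H_{ij})_{i,j=0}^n$ be the orthogonal projection of $\mathbb R^{n+1}$ onto
$$\{(\phi(x),\phi(X_1),\dots,\phi(X_n)):\phi\in V\}.$$
Set $w_i(x)=H_{0i}$.

**Lemma 1.** *Let $W_i=W(X_i,Y_i)$ satisfy $\mathbb E[W_i^2\mid X_i]\le\sigma^2$, and let $\theta(X_i)=\mathbb E[W_i\mid X_i]$. Then*
$$\mathbb E\Big|\sum_{i=1}^nw_i(X_0)W_i-\theta(X_0)\Big|\le\inf_{\phi\in V}\sup_{\mathcal X}|\theta-\phi|+2\sigma\sqrt{N/n}.$$

*Proof.* Regard $W$ and $\theta$ as vectors indexed by $0,\dots,n$. The error is coordinate $0$ of
$$(H-I)\theta+H(W-\theta)-\operatorname{diag}(H)W .$$
The first vector has squared norm at most $(n+1)\sup_{\mathcal X}|\theta-\phi|^2$ for every $\phi\in V$. Given the covariates, each of the other two has expected squared norm at most $\sigma^2\operatorname{tr}H\le\sigma^2N$. By exchangeability, coordinate $0$ carries a fraction $1/(n+1)$ of each expected squared norm. ∎

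For the second lemma, let $e_0,\dots,e_n$ be points of a Euclidean space, each marked *active* or not, with the marked points i.i.d. Let $\varrho(e,e')\ge0$ be a continuous cost and let $K$ be a fixed degree. Define
$$\Delta(e)=\min\Big\{\sum_i|\lambda_i|\,\varrho(e,e_i):\ \sum_i\lambda_iP(e_i)=P(e)\text{ for all polynomials }P\text{ of degree}\le K\Big\}.\tag{5}$$
The sums run over active $i\ge1$, and $\min\emptyset=\infty$. Such weighted $\ell^1$ formulas are used in numerical analysis [DS]. When a minimiser is needed, we take the one of least Euclidean norm.

**Lemma 2.** *Suppose the active points lie in a set that, for each $t\le1$, splits into $O(t^{-q})$ parts on each of which $\varrho\le t$. Then, for $t\le1$,*
$$\mathbb P(e_0\text{ is active and }\Delta(e_0)>t)\lesssim t^{-q}/n.$$

*Proof.* Let $N$ be the dimension of the polynomial space. Call an active point *bad* if (5), computed at that point from all the other active points, exceeds $t$.

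Any $N+1$ points satisfy a nontrivial relation $\sum c_iP(e_i)=0$ for all $P$. Dividing by the coefficient of largest modulus expresses one of them through the others with all $|\lambda_i|\le1$. Hence a part on which $\varrho\le t/N$ contains at most $N$ bad points. So there are $O(t^{-q})$ bad points among $e_0,\dots,e_n$, and exchangeability finishes the proof. ∎

## 3. Reduction to graphs

We need only a weak notion of smoothness, which is easy to propagate. For $e=(z,x)$ and $e'=(z',x')$ put
$$\varrho(e,e')=|z-z'|^\sigma+|x-x'|^{\sigma'}.$$
A map $F$ on a bounded set is **$(\sigma,\sigma')$-regular** if there are polynomials $P_e$, Borel in $e$ and with uniformly bounded degrees and coefficients, such that
$$|F(e')-P_e(e'-e)|\lesssim\varrho(e,e')\qquad\text{for all }e,e'.$$
The degrees may exceed $\sigma$ and $\sigma'$, so lowering the exponents preserves regularity. With only one group of variables we say *$\sigma$-regular*.

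**Lemma 3.** *Fix $(\sigma,\sigma')$.*

1. *Maps in $H^{\sigma,\sigma'}_C$ are regular on bounded sets.*
2. *A fixed $C^\infty$ function of finitely many regular maps is regular.*

*Suppose further that $|S(e')-S(e)|^\sigma\lesssim\varrho(e,e')$.*

3. *If $F$ and $S$ are regular, so is $F(S(z,x),x)$.*
4. *Let $\sigma>1$, $\sigma\ge\sigma'$ and $F\in H_C^{\sigma,\sigma'}$. If $F(S(z,x),x)=z$ and $(\partial_sF)^{-1}$ is bounded at the points $(S(z,x),x)$, then $S$ is regular.*

*Proof.* Write $e'-e=(\zeta,\xi)$.

(1) Taylor expand in $x$, with error $O(|\xi|^{\sigma'})$. The coefficient of $\xi^l$ lies in $H_C^{\sigma(1-|l|/\sigma')}$ as a function of $z$. Expanding it in $z$ adds an error of order $|\xi|^{|l|}|\zeta|^{\sigma(1-|l|/\sigma')}\le\varrho$.

(2) A regular map is bounded and has increments $O(\varrho^{1/k})$, where $k=\lceil\max(\sigma,\sigma')\rceil$. Expand the outer function to order $k$ and substitute the polynomials $P_e$.

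(3) Expand $F$ at $(S(e),x)$ and substitute the polynomial of $S$. Each step costs $O(\varrho)$.

(4) Put $t=\varrho^{1/\sigma}$ and $s=S(e')-S(e)$, so that $|\zeta|,|\xi|,|s|\lesssim t$. The expansion in part 1 gives
$$\zeta=As+R(s,\xi)+O(t^\sigma),$$
where $A=\partial_sF(S(e),x)$ and $R$ is a polynomial with $R(0,0)=0$ and $\partial_sR(0,0)=0$. Define polynomials in $(\zeta,\xi)$ by
$$s_0=0,\qquad s_{l+1}=A^{-1}(\zeta-R(s_l,\xi)).$$
Then $|s_l|\lesssim t$ and $|s-s_{l+1}|\lesssim t|s-s_l|+t^\sigma$. After $\lceil\sigma\rceil$ steps the error is $O(t^\sigma)$. ∎

The list of projections is the Wronskian construction of Guruswami and Kopparty [GK]. Identify $y\in\mathbb R^D$ with the polynomial $y(t)=\sum_iy_it^{i-1}$, and put
$$\pi_ty=(y(t),y'(t),\dots,y^{(d-1)}(t)),\qquad t=1,\dots,2dD-1.$$
In Regime 1, let every $\pi_t$ be the identity instead.

**Lemma 4.** *There is $\kappa>0$ such that, for every $d$-plane $T$, a strict majority of the maps $\pi_t|_T$ have least singular value at least $\kappa$.*

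*Proof.* The determinant of $\pi_t|_T$ is the Wronskian of a basis of $T$. It is a nonzero polynomial in $t$ of degree less than $dD$. So the median over $t$ of the least singular values is a positive continuous function on the compact Grassmannian. ∎

Fix a small constant $r$. Cover $B(0,L)\subset\mathbb R^p$ by finitely many disjoint cubes $U$ of diameter $r$. Take finitely many smooth functions $\chi:\mathbb R^D\to[0,1]$, with supports of diameter at most $r$, that sum to $1$ on $[-L,L]^D$. A pair $(U,\chi)$ is a *patch*. From now until Section 6, "$x\in U$" means $x\in U\cap\mathcal X$.

Let $\mathcal Z=[-C,C)^d$ for a large integer $C$. A linear map $\pi:\mathbb R^D\to\mathbb R^d$ is **good** for the patch if there are a set $\Omega\subset\mathcal Z$, a map $G:\Omega\times U\to\mathbb R^D$, and a function $v\ge0$ on $\mathcal Z\times U$ vanishing for $z\notin\Omega$, such that:

- **(G1)** $\pi G(z,x)=z$, and $\nu_x:=\chi\mu_x$ is the image of $v(z,x)\,dz$ under $G(\cdot,x)$.
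- **(G2)** $|G(z,x)-G(z',x')|\lesssim|z-z'|+|x-x'|^{a/\alpha}$.
- **(G3)** $G$ is $(\beta,b)$-regular. In Regime 1, $G(z,x)=z$.
- **(G4)** The sections $v(\cdot,x)$ and $v(z,\cdot)$ are $\alpha$-regular and $a$-regular respectively, uniformly and with jointly Borel polynomials.

**Lemma 5.** *If $r$ is small enough, a strict majority of the $\pi_t$ are good for each patch.*

*Proof.* In Regime 1 take $\Omega=\mathcal Z$ and $v=\chi u$.

Consider Regime 3. If no $M_x$ with $x\in U$ meets $\operatorname{supp}\chi$, take $\Omega=\emptyset$. Otherwise choose $x_0\in U$ and $y_0\in M_{x_0}\cap\operatorname{supp}\chi$, and take $T\cong\mathbb R^d$ and $\Phi$ from (M2). Directly from the definition of $H^{\beta,b}_L$,
$$|\Phi(s,x)-\Phi(s',x')|\lesssim|s-s'|+|x-x'|^{b\wedge1},\qquad\partial_s\Phi\in H_C^{\beta-1,\,b(1-1/\beta)}.\tag{6}$$

*The chart covers the patch.* Let $x\in U$ and $y\in M_x\cap\operatorname{supp}\chi$. Put $s=\mathrm{pr}_T(y-y_0)$, so that $|s|\le r$, and put $y'=\Phi(s,x)$. Then $y-y'\perp T$ and $|y-y'|\lesssim r^{b\wedge1}$. The plane $T_{y'}M_x$ is the range of $\partial_s\Phi$, which is a graph of bounded slope over $T$. With (1), this gives
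$$|y-y'|\lesssim\operatorname{dist}(y-y',T_{y'}M_x)\lesssim|y-y'|^2.$$
For small $r$ it follows that $y=\Phi(s,x)$.

*Change of coordinates.* Let $\pi$ belong to the majority given by Lemma 4. The derivative $\partial_s\Phi(0,x_0)$ is the inclusion of $T$. By (6) there is therefore a constant $0<r_1<\min(\tau,\tau_1)$ such that
$$\|\pi\,\partial_s\Phi(s,x)-\pi|_T\|\le\kappa/2\qquad\text{when }|s|,|x-x_0|\le r_1.$$
By the contraction proof of the inverse function theorem, $\pi\Phi(\cdot,x)$ is bi-Lipschitz on $B(0,r_1)$, and its image contains $B(\pi\Phi(0,x),\kappa r_1/2)$. For small $r$ this image contains $\Omega=B(\pi y_0,\kappa r_1/4)$ for every $x\in U$.

Let $S(\cdot,x)$ be the inverse on $\Omega$, and put $G(z,x)=\Phi(S(z,x),x)$. Both $S$ and $G$ inherit the increment bound in (6). With (3), this gives (G2). It also gives the increment hypothesis of Lemma 3 for $\Phi$ and $S$, for both pairs $(\beta,b)$ and $(\alpha,a)$. Parts 4 and 3 of that lemma show that $S$, and then $G$, is $(\beta,b)$-regular. This is (G3).

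*The density.* For small $r$, the set $\pi(\operatorname{supp}\chi)$ lies in the concentric ball $\frac12\Omega$. The change of variables formula gives (G1) with $v(z,x)=w(S(z,x),x)$ on $\Omega$, where
$$w(s,x)=\chi(\Phi)\,u(\Phi,x)\,\frac{\sqrt{\det(\partial_s\Phi^{\mathsf T}\partial_s\Phi)}}{|\det(\pi\,\partial_s\Phi)|}.$$
The matrix $\partial_s\Phi$ is $(\alpha,a)$-regular by (3) and (6). It stays in a compact set on which the last factor agrees with a $C^\infty$ function. So Lemma 3 shows that $w$, and then $v$, is $(\alpha,a)$-regular. Since $v$ vanishes outside $\frac12\Omega$, its extension by zero satisfies (G4).

In Regime 2, run the same argument with $x$ frozen. The maps $S$ and $G$ do not depend on $x$, and $v(z,\cdot)$ is a bounded multiple of $u(G(z),\cdot)\in H_L^a$. ∎

## 4. Estimating a measure on a graph

Fix a patch $(U,\chi)$ and a map $\pi=\pi_t$. Call observation $i$ *active* if $X_i\in U$ and $\chi(Y_i)>0$, and put $e_i=(\pi Y_i,X_i)$. Let the integer $K$ exceed $\gamma$ and the degree bounds in (G3) and (G4).

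Put $h_j=2^{-j}$ and $\varepsilon_j=\varepsilon(h_j)$ for $0\le j\le J$, where $J$ is the last index with $h_J\ge h_*$. By (4),
$$\varepsilon_j^{a/\alpha}\le\varepsilon_J^{a/\alpha}\le h_J\le h_j.\tag{7}$$
Let $\mathcal D_j$ be the dyadic cubes of side $h_j$ in $\mathbb R^d$.

### The estimator

The following construction makes sense whether or not $\pi$ is good. Fix $x\in U$ and $f\in H_1^\gamma$.

**Weights.** Cut $U$ by a grid of cubes of diameter $\varepsilon_j$, and call the pieces *cells*. Let $V_j$ consist of the functions that vanish off $U$ and are polynomials of degree at most $K^2+K$ on each cell. Its dimension on $\mathcal X$ is $O(\varepsilon_j^{-m})$. With the weights $w_i^j$ of Lemma 1, put
$$\hat\nu^j_x=\sum_{i=1}^nw_i^j(x)\chi(Y_i)\,\delta_{Y_i}.$$
The projection $H$ is block diagonal over the cells. So only active observations in the cell of $x$ contribute.

**Taylor polynomials.** Call a cube $Q\in\mathcal D_j$ *occupied* if $\pi Y_i\in Q$ for some active $i\ge1$ with $|X_i-x|\le\varepsilon_J$. In that case let $c_Q$ be the first such $Y_i$. Otherwise choose $c_Q$ arbitrarily. Let $T_Q$ be the Taylor polynomial of $f$ at $c_Q$ of degree less than $\gamma$, with $T_Q=0$ if $\gamma=0$. Put
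$$f_{-1}=0,\qquad f_j=T_Q\ \text{ on the cylinder }\pi^{-1}Q,\quad Q\in\mathcal D_j .$$

**Density.** On each $Q\in\mathcal D_J$, let $\hat v$ be the polynomial of degree at most $K$ such that
$$\int_QP\,\hat v\,dz=\hat\nu_x^J\big((\mathbf 1_QP)\circ\pi\big)\qquad\text{for all }P\text{ of degree}\le K.$$

**Graph.** For $z\in Q\in\mathcal D_J$, solve (5) at $e=(z,x)$ with the cost $\varrho=|z-z'|^\beta+|x-x'|^b$. Let $\hat G(z)$ be the point of the ball $B_Q=\bar B(c_Q,C_0h_J)$ nearest to $\sum\lambda_iY_i$, or $c_Q$ if $\Delta(e)=\infty$. The constant $C_0$ is fixed in (9) below. In Regime 1 simply put $\hat G(z)=z$.

Our estimate of $\nu_xf$ is
$$\Lambda_xf=\sum_{j=0}^J\hat\nu_x^j(f_j-f_{j-1})+\sum_{Q\in\mathcal D_J}\int_Q(f-T_Q)(\hat G(z))\,\hat v(z)\,dz.\tag{8}$$

The measures $\hat\nu_x^j$ and the function $\hat v$ vanish over unoccupied cubes, and the parent of an occupied cube is occupied. Hence **(8) does not depend on the arbitrary centres.**

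### Analysis

Assume now that $\pi$ is good. By (G1), almost surely every active observation has $\pi Y_i\in\Omega$ and $Y_i=G(e_i)$. We may therefore discard all cubes that miss $\Omega$. This leaves $O(h_j^{-d})$ cubes at level $j$. In each one fix a point $z_Q\in Q\cap\Omega$.

Define
$$E_j(x)=\sum_{Q\in\mathcal D_j}\ \sup_P\big|(\hat\nu_x^j-\nu_x)(P\,\mathbf 1_{\pi^{-1}Q})\big|.$$
Here $P$ ranges over the polynomials on $\mathbb R^D$ of degree at most $K$ with $|P|\le1$ on $B(G(z_Q,x),h_j)$.

**Lemma 6.** $\mathbb E[\mathbf 1_U(X_0)E_j(X_0)]\lesssim\varepsilon_j^a$.

*Proof.* Write $h=h_j$ and $\varepsilon=\varepsilon_j$, and fix $Q$. In each cell that meets $\mathcal X$ fix a point $\bar x\in\mathcal X$, and put $c(x)=G(z_Q,\bar x)$ on that cell. By (G2) and (7),
$$|G(z,x)-c(x)|\lesssim h\qquad(z\in Q\cap\Omega).$$
Each admissible $P$ is thus a combination, with bounded coefficients, of the monomials $((y-c(x))/h)^k$, $|k|\le K$. It suffices to show that each monomial contributes an expected error $O(h^d\varepsilon^a)$.

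Since $c$ is constant on cells, this error is the one in Lemma 1 for
$$W=\mathbf 1_U(X)\,\chi(Y)\,\mathbf 1_Q(\pi Y)\Big(\frac{Y-c(X)}h\Big)^k.$$
By (G1) and the boundedness of $v$, we have $\mathbb E[W^2\mid X]\lesssim h^d$. The regression function on $U$ is
$$\theta(x)=\int_{Q\cap\Omega}\Big(\frac{G(z,x)-c(x)}h\Big)^kv(z,x)\,dz .$$
On each cell, replace $G(z,\cdot)$ and $v(z,\cdot)$ by their polynomials at $\bar x$. The integral becomes a polynomial in $x$ of degree at most $K^2+K$. The two bounded quantities $(G-c)/h$ and $v$ change by $O(\varepsilon^b/h)$ and $O(\varepsilon^a)$ respectively. Moreover $\varepsilon^b/h\le\varepsilon^a$, by (7) and $b\ge a+a/\alpha$.

So $\theta$ is within $O(h^d\varepsilon^a)$ of $V_j$. Lemma 1 bounds the expected error by a constant times
$$h^d\varepsilon^a+\sqrt{h^d\varepsilon^{-m}/n}=2h^d\varepsilon^a.\qquad∎$$

**Proposition 7.** *If $\pi$ is good, then $\mathbb E\big[\mathbf 1_U(X_0)\sup_{f\in H_1^\gamma}|\Lambda_{X_0}f-\nu_{X_0}f|\big]$ obeys the bound in part (a) of the theorem.*

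*Proof.* Use the freedom in (8) to set $c_Q=G(z_Q,x)$ on unoccupied cubes. By (G2) and (7) there is a constant $C_0$ such that, for all cubes,
$$|G(z,x)-c_Q|\le C_0h_j\qquad(Q\in\mathcal D_j,\ z\in Q\cap\Omega).\tag{9}$$
Put $R_Q=f-T_Q$, and abbreviate $G=G(\cdot,x)$ and $v=v(\cdot,x)$. Telescoping $\nu_xf$ as in (8) gives
$$\Lambda_xf-\nu_xf=\sum_{j=0}^J(\hat\nu_x^j-\nu_x)(f_j-f_{j-1})+\sum_{Q\in\mathcal D_J}\int_QR_Q(\hat G)(\hat v-v)+\sum_{Q\in\mathcal D_J}\int_{Q\cap\Omega}\big(R_Q(\hat G)-R_Q(G)\big)v .$$

*First sum.* Let $Q\in\mathcal D_j$. By (9) and Taylor's theorem, the Taylor polynomials of $Q$ and of its parent are within $O(h_j^\gamma)$ of $f$ on $B(G(z_Q,x),h_j)$. For $j=0$ we need only that $T_Q$ is bounded there. So term $j$ is $O(h_j^\gamma E_j(x))$. Since $E_j$ is a supremum, it does not matter that the centres depend on the data.

*Second sum.* We have $|R_Q|\lesssim h_J^\gamma$ on $B_Q$, so this sum is $O(h_J^\gamma\|\hat v-v\|_1)$. On each $Q$, let $\bar v$ be the $L^2(Q)$ projection of $v$ onto polynomials of degree at most $K$. Then $\|\bar v-v\|_1\lesssim h_J^\alpha$ by (G4).

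If $\hat v\neq\bar v$ on $Q$, let $P$ be the polynomial $(\hat v-\bar v)/\sup_Q|\hat v-\bar v|$. Equivalence of norms on polynomials gives
$$\int_Q|\hat v-\bar v|\lesssim\int_QP\,(\hat v-\bar v)=(\hat\nu_x^J-\nu_x)\big((\mathbf 1_QP)\circ\pi\big).$$
It also gives $|P\circ\pi|\lesssim1$ on $B(G(z_Q,x),h_J)$. Hence $\|\hat v-v\|_1\lesssim E_J(x)+h_J^\alpha$.

By Lemma 6 and (4), the first two sums together contribute at most a constant times
$$h_*^{\alpha+\gamma}+n^{-a/(2a+m)}\sum_{j=0}^Jh_j^{\gamma-\gamma_*}.$$
If $\gamma\neq\gamma_*$, the geometric series is dominated by an end term, and the total is $O(n^{-a/(2a+m)}+h_*^{\alpha+\gamma})$. If $\gamma=\gamma_*$, the series equals $J+1\lesssim\log n$.

*Third sum.* It vanishes in Regime 1. Otherwise put $\gamma'=\gamma\wedge1$. On $B_Q$,
$$|R_Q(y)-R_Q(y')|\lesssim h_J^{\gamma-\gamma'}|y-y'|^{\gamma'}.$$
Let $P_e$ be the polynomial of $G$ at $e=(z,x)$. The constraint in (5) gives
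$$\Big|\sum\lambda_iY_i-G(e)\Big|=\Big|\sum\lambda_i\big(G(e_i)-P_e(e_i-e)\big)\Big|\lesssim\Delta(e).$$
Since $G(e)\in B_Q$ by (9), it follows that $|\hat G(z)-G(e)|\lesssim\Delta(e)\wedge1$.

Lemma 2 applies on $\mathcal Z\times\mathcal X$, using boxes with sides of order $t^{1/\beta}$ and $t^{1/b}$. In Regime 2 only $\mathcal Z$ is cut. By (G1), the third sum therefore contributes at most a constant times
$$h_*^{\gamma-\gamma'}\,\mathbb E\big[\mathbf 1_{\{e_0\text{ active}\}}(\Delta(e_0)\wedge1)^{\gamma'}\big]\lesssim h_*^{\gamma-\gamma'}\int_0^1t^{\gamma'-1}\min\Big(1,\frac{t^{-q}}n\Big)dt\lesssim h_*^{\gamma-\gamma'}n^{-\gamma'/q}+\frac{\log n}n .$$
The first term on the right equals $n^{-\gamma/q}$ if $\gamma\le1$. It is at most $h_*^{\alpha+\gamma}$ if $\gamma>1$, by (2). The second term is $O(n^{-a/(2a+m)})$. ∎

## 5. Proof of the upper bound

For $x\in U$ define
$$\hat I_xf=\sum_\chi\operatorname{median}_t\ \Lambda_x^{U,\chi,\pi_t}f,\qquad \mathrm{err}(x)=\sup_{f\in H_1^\gamma}|\hat I_xf-\mu_xf| .$$
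By Lemma 5, each median lies between two values given by good projections. Its error is thus at most the sum of the errors of the good projections. There are boundedly many patches and projections, so Proposition 7 shows that $\mathbb E\,\mathrm{err}(X_0)$ obeys the bound in (a).

It remains to turn $\hat I_x$ into a probability measure, by the minimum distance method [Ya]. The set of all possible $\mu_x$ is totally bounded in $d_\gamma$. For $\gamma>0$ this holds because the supports lie in a fixed cube. For $\gamma=0$ in Regime 1 it follows from the Arzelà–Ascoli theorem.

Take a finite $1/n$-net $\mathcal N$ of this set. Take a finite set $\mathcal F\subset H_1^\gamma$ such that $d_\gamma(\mu,\mu')\le2\max_{\mathcal F}|\mu f-\mu'f|$ for all $\mu,\mu'\in\mathcal N$. Let $\hat\mu_x$ be the first minimiser over $\mu\in\mathcal N$ of $\max_{\mathcal F}|\mu f-\hat I_xf|$. This is a measurable probability kernel, and the triangle inequality gives
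$$d_\gamma(\hat\mu_x,\mu_x)\le4\,\mathrm{err}(x)+5/n .$$
This proves (a). ∎

## 6. Proof of the lower bound

**Assouad's lemma** (see [Ts, Chapter 2]). Suppose that laws $\mu^\omega$, $\omega\in\{0,1\}^I$, lie in the model and share a covariate law. Suppose that
$$\mathbb E\,d_\gamma(\mu_X^\omega,\mu_X^{\omega'})\ge\sum_i\eta_i|\omega_i-\omega_i'|,$$
and that laws differing in one bit have squared Hellinger distance at most $C/n$. Then $\mathcal R_n\gtrsim\sum_i\eta_i$ for large $n$.

Indeed, replacing an estimator by the nearest $\mu^{\hat\omega}$ at most doubles its loss. Under the uniform prior, Le Cam's inequality shows that each bit is wrong with probability at least $\frac14(1-C/(2n))^{2n}$.

**A scaling fact.** Let $h,\varepsilon\le1$ and $t\le\min(h^\sigma,\varepsilon^{\sigma'})$. Then
$$|\partial_y^k\partial_x^lF|\le C_{kl}\,t\,h^{-|k|}\varepsilon^{-|l|}\ \text{ for all }k,l\quad\Longrightarrow\quad F\in H_C^{\sigma,\sigma'}.\tag{10}$$
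To see this, take $\theta$ as in the definition of the class. The derivative is $O(t^\theta)$. Its increment over a distance $s$ in $y$ is $O(t^\theta\min(1,s/t^{1/\sigma}))$, which is $O(s^{\sigma\theta})$ when $\sigma\theta\le1$. The same argument applies in $x$.

**Bumps.** Let $X$ be uniform on $[0,1]^m\times\{0\}$, and let $R$ be a large constant. Let $\Sigma$ be the sphere of radius $R$ in $\mathbb R^{d+1}\subset\mathbb R^D$; in Regime 1, let it be the ball of radius $R$ in $\mathbb R^d$.

Given $h,\varepsilon\le1$, choose $\asymp h^{-d}$ points $y_k\in\Sigma$ such that the points $\pm y_k$ are $5h$-separated. Choose $\asymp\varepsilon^{-m}$ points $x_l\in\mathcal X$ that are $5\varepsilon$-separated. Fix a smooth $\phi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put
$$\phi_{kl}(y,x)=\phi(|y-y_k|/h)\,\phi(|x-x_l|/\varepsilon).$$

### Perturbing the manifold

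Let $\delta=h^\beta=\varepsilon^b=n^{-1/q}$, so that $h^d\varepsilon^m=1/n$. In Regime 2, delete the factor in $x$ and every $\varepsilon$ from this subsection, so that $h^d=1/n$.

Write $\sum\omega_{kl}\phi_{kl}(y,x)=\Psi(y/h,x/\varepsilon)$. Then $0\le\Psi\le1$, and each derivative of $\Psi$ is bounded independently of $n$, $\omega$ and $R$. Define
$$F_\omega(y,x)=|y|^2-R^2-\delta\Psi(y/h,x/\varepsilon),\qquad M_x^\omega=\{y\in\mathbb R^{d+1}:F_\omega(y,x)=0\}.$$
Since $\beta\ge2$, we have $\nabla_yF_\omega=2y+o(1)$ and $\|\nabla_y^2F_\omega\|\le C$, with $C$ independent of $R$. For large $n$, each ray from the origin therefore meets $M_x^\omega$ once, transversally. Let $\mu_x^\omega$ be the law of this intersection point for a uniformly random ray. We check that it lies in the model.

*Reach.* For $y,y'\in M_x^\omega$, Taylor's theorem gives $|\nabla_yF_\omega(y',x)\cdot(y-y')|\le C|y-y'|^2$, while $|\nabla_yF_\omega(y',x)|\ge R$. By (1), the reach exceeds $\tau$ if $R$ is large.

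*Density.* By the solid angle formula, the density is a constant times
$$\frac{\langle y,\nabla_yF_\omega\rangle}{|y|^{d+1}\,|\nabla_yF_\omega|}.$$
Near $\Sigma$ this is a fixed smooth function of $y$ and $(\delta/h)\nabla\Psi(y/h,x/\varepsilon)$. After a smooth cutoff, it is a fixed smooth function plus a term obeying the derivative bounds in (10) with $t=\delta/h$. By (3) and $\beta\ge\alpha+1$, we have $\delta/h\le\min(h^\alpha,\varepsilon^a)$. So (M1) holds for large $L$. Condition (M3) also holds for large $L$, because radial projection onto $\Sigma$ is uniformly bi-Lipschitz.

*Charts.* At $(x_0,y_0)$, let $T$ be the tangent plane and $\mathbf n$ the outer unit normal, so that $y_0=R\mathbf n+o(1)$. For $s\in T$ with $|s|\le2\tau_1$, put
$$\lambda(s)=\sqrt{R^2-|s+\mathrm{pr}_Ty_0|^2},\qquad\Phi_0(s)=s+\mathrm{pr}_Ty_0+\lambda(s)\mathbf n .$$
For large $R$ we have $\lambda\ge1$. On $M_x^\omega$ we have $R^2\le|y|^2\le R^2+\delta$. So the points of $M_x^\omega$ above $s$ with $\langle y,\mathbf n\rangle>0$ are the points $\Phi_0(s)+\delta w\mathbf n$ with $w\in[0,1]$ and
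$$2\lambda(s)w+\delta w^2-\Psi\big(\zeta+(\delta/h)w\mathbf n,\ \xi\big)=0,\qquad\zeta=\Phi_0(s)/h,\quad\xi=x/\varepsilon .$$
Treat $s,\zeta,\xi$ as independent variables. The left side has uniformly bounded derivatives of each order. For large $n$ its $w$-derivative is at least $1$ on $[0,1]$. It is nonpositive at $w=0$ and positive at $w=1$. So there is a unique root $w(s,\zeta,\xi)$, and implicit differentiation bounds each of its derivatives uniformly. The chart is
$$\Phi(s,x)=\Phi_0(s)+\delta\,w\big(s,\Phi_0(s)/h,x/\varepsilon\big)\,\mathbf n .$$
Multiply it by a smooth cutoff equal to $1$ for $|s|\le\tau_1$. Then (10) with $t=\delta$ gives (M2).

*The bound.* Flipping $\omega_{kl}$ changes the joint law only on the support of $\phi_{kl}$, which has probability $O(h^d\varepsilon^m)=O(1/n)$. This bounds the squared Hellinger distance.

For $\gamma\le1$, the function $f=c\min(1,|F_\omega(\cdot,x)|)^\gamma$ of the first $d+1$ coordinates lies in $H_1^\gamma$ for a small constant $c$. It is nonnegative and vanishes on $M_x^\omega$. On $M_x^{\omega'}$ it equals $c\delta^\gamma$ wherever $\phi_{kl}=1$ and $\omega_{kl}\ne\omega_{kl}'$. Assouad's lemma applies with $\eta_{kl}\asymp\delta^\gamma h^d\varepsilon^m$, and gives
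$$\mathcal R_n\gtrsim\delta^\gamma=n^{-\gamma/q}.$$
For $\gamma>1$ this term is at most $h_*^{\alpha+\gamma}$ by (2), so the next construction covers it.

### Perturbing the density

In Regimes 2 and 3, take $M_x=\Sigma$, which is the case $\omega=0$ above, and let $u_0$ be the uniform density. In Regime 1, let $u_0$ be a smooth compactly supported density equal to a positive constant on $B(0,R+2)$.

Let $h\in\{1,h_*\}$ and $\varepsilon=\varepsilon(h)$, and put
$$\psi_{kl}(y,x)=\phi_{kl}(y,x)-\phi_{kl}(-y,x),\qquad u_\omega=u_0\Big(1+\tfrac12\varepsilon^a\sum\omega_{kl}\psi_{kl}\Big).$$
Each $\psi_{kl}$ is odd in $y$, so $u_\omega$ is a conditional density, and $u_\omega\ge u_0/2$. It lies in the model for large $L$ by (10), since $\varepsilon^a\le h^\alpha$.

Laws differing in one bit have squared Hellinger distance $O(\varepsilon^{2a}h^d\varepsilon^m)=O(1/n)$. The test function
$$c\,h^\gamma\sum(\omega_{kl}-\omega_{kl}')\psi_{kl}(\cdot,x)\in H_1^\gamma$$
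shows that we may take $\eta_{kl}\asymp h^\gamma\varepsilon^ah^d\varepsilon^m$. Hence $\mathcal R_n\gtrsim h^\gamma\varepsilon(h)^a$. This equals $n^{-a/(2a+m)}$ for $h=1$ and $h_*^{\alpha+\gamma}$ for $h=h_*$. This proves (b). ∎

## 7. The remaining logarithm

This section is not needed for the theorem. It shows that the logarithm in (a) cannot be removed in general. A multilevel hypercube is used for a similar purpose in [PMK].

Take Regime 1 with $d=m=p=1$, $\alpha=a=\frac12$, $\gamma=\gamma_*=\frac14$, and $L$ large. Let $\psi$ be a compactly supported $C^1$ function with mean zero for which the functions $\psi(2^jy-k)$ are orthogonal, such as a Daubechies wavelet [Da]. With $h_j,\varepsilon_j,J$ as in Section 4, put
$$\psi_{jkl}(y,x)=\psi(2^jy-k)\,\phi(|x-x_{jl}|/\varepsilon_j),\qquad 0\le j\le J,\quad0\le k<2^j,$$
where $(x_{jl})_l$ is a maximal $5\varepsilon_j$-separated set in $[0,1]$. Take $u_0$ as above, constant on all these supports. Use the densities and test functions
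$$u_\omega=u_0\Big(1+\sum\varepsilon_j^{1/2}\omega_{jkl}\psi_{jkl}\Big),\qquad f=c\sum h_j^{1/4}(\omega_{jkl}-\omega_{jkl}')\psi_{jkl}(\cdot,x).$$

The perturbation is uniformly $o(1)$. For a geometric sequence $t_j$ and $0<\sigma<1$, we have $\sum_jt_j^\sigma\min(1,t/t_j)\lesssim t^\sigma$. Together with $\varepsilon_j\le h_j$, this gives $u_\omega\in\bar H_L^{1/2,1/2}$ and $f\in H_1^{1/4}$.

Flipping one bit costs $O(\varepsilon_j^2h_j)=O(1/n)$ in squared Hellinger distance. By orthogonality we may take
$$\eta_{jkl}\asymp h_j^{1/4}\varepsilon_j^{1/2}\,h_j\varepsilon_j=n^{-1/4}h_j\varepsilon_j .$$
Each level contributes a total of order $n^{-1/4}$. With (a), this gives $\mathcal R_n\asymp n^{-1/4}\log n$. The upper bound printed in [TY, Theorem 1] would be of order $n^{-1/4}(\log n)^{3/4}$ here, so it needs the correction noted in Section 1.
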